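\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
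\newcommand{\ol}{\overline}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\RigSH}{\mathrm{RigSH}}
\newcommand{\RigDA}{\mathrm{RigDA}}
\newcommand{\QUT}{\mathrm{QU}\mathscr{T}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}
\title[Motives over the log point are quasi-unipotent]{A short proof that motives over the log point are quasi-unipotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park proved that, in characteristic $0$, log motivic nearby cycles identify quasi-unipotent motives with motives over the standard log point. By a theorem of Ayoub, the latter are therefore equivalent to rigid analytic motives. We prove Park's theorem directly from the definition of a log motivic $\infty$-category, without exceptional functors or Poincar\'e duality. The argument works in every characteristic.
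\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a scheme, and let $\A_{\N,S}$ be the affine line over $S$ with coordinate $t$ and log structure generated by $t$. It is the union of the standard log point and the multiplicative group:
\[
\pt_{\N,S}\xrightarrow{\ i\ }\A_{\N,S}\xleftarrow{\ j\ }\G_{m,S}.
\]
Let $\sT$ be a compactly generated log motivic $\infty$-category, for example $\SH$ or $\DA(-,\Lambda)$. Park \cite[Definition 2.2]{Par} introduced the log motivic nearby cycles functor
\[
\Psi^{\log}:=i^*j_*\colon \sT(\G_{m,S})\to \sT(\pt_{\N,S}).
\]
For a $\Q$-scheme $S$, he showed that it is an equivalence on Ayoub's subcategory $\QUT(S)$ of quasi-unipotent motives \cite[Theorem 6.10]{Par}. This confirmed Ayoub's expectation that log motives and rigid analytic motives agree \cite[Theorem 1.6]{Par}. We give a simpler proof of this comparison, which we regard as the main theorem of \cite{Par}.

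\

The category $\QUT(S)$ is generated by the motives of the schemes
\[
Q_r(X,f):=X[t,t^{-1},v]/(v^r-ft),
\]
where $r\geq 1$, $X$ is smooth over $S$, and $f$ is a unit on $X$. We require in addition that $f\colon X\to \G_{m,S}$ be smooth. Over $\Q$ this gives the same category (Proposition \ref{same}), and with this convention the characteristic plays no role.

\begin{thm}[See Theorem \ref{main}]
\label{intro.1}
For every $S\in \Sch/B$, the functor
\[
\Psi^{\log}\colon \QUT(S)\to \sT(\pt_{\N,S})
\]
is an equivalence.
\end{thm}

As in \cite{Par}, the next statement follows by quoting Ayoub's description of rigid analytic motives \cite[Scholie 1.3.26]{Ayo}, which involves no log geometry.

\begin{thm}[See Corollary \ref{rigid}]
For a field $k$ of characteristic $0$ and a commutative ring $\Lambda$, we have
\[
\SH(\pt_{\N,k})\simeq \RigSH(k(\!(t)\!)),
\quad
\DA(\pt_{\N,k},\Lambda)\simeq \RigDA(k(\!(t)\!),\Lambda).
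\]
\end{thm}

Park's proof uses the functors $f_!$ and Poincar\'e duality for log smooth morphisms, which are the outcome of the papers \cite{logGysin}, \cite{logshriek}, and \cite{logsix}. It also uses invariance under localization at critical faces \cite[Proposition 2.4.2]{logshriek}, the theory of saturated morphisms, descent of log smoothness, the \'etale local structure of log smooth morphisms, and a reduction to reduced $S$. We need none of these. Three elementary observations take their place.
\begin{enumerate}
\item The log scheme $v^s=ut$, with $u$ a variable unit, is the vertical locus of a toric surface that has a section over $\A_{\N,S}$ (Lemma \ref{retract}).
\item A toric log scheme of rank $\geq 2$ over the log point is a chart of a log blow-up of one whose vertical locus has smaller rank (Lemma \ref{drop}).
\item A chart of a log smooth log scheme becomes a smooth morphism once we multiply the source by a torus (Lemma \ref{torus}).
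\end{enumerate}
The first leads to full faithfulness, and the other two give essential surjectivity.

\

The outline of the argument is Park's: extend $Q_r(X,f)$ over $\A_{\N,S}$, compute morphisms there, and prove generation by induction on the rank, comparing with a toric model along the deepest stratum. Making $r$ divisible in order to compute morphisms goes back to Ayoub \cite[1.3.33, 1.3.34]{Ayo}, and Lemmas \ref{constant} and \ref{product} correspond to steps in \cite[3.2, 3.3, 6.7]{Par}. Park already uses $v^s=ut$ as a conservative cover, following \cite[Proposition 3.3.3]{logGysin}, and Lemma \ref{drop} is a weak substitute for \cite[Proposition 6.4]{Par}. Lemma \ref{torus} is a concrete form of Olsson's description of log smoothness by toric stacks \cite{Ols}. Related generation results, in the saturated case or under strict \'etale descent, appear in \cite[\S\S 2.5, 2.6]{logshriek}.

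No result of \cite{Par} is used below. We also recover \cite[Theorem 1.3]{Par} in Corollary \ref{origin}. We do not revisit Theorems 1.1, 1.2, 1.4, and 1.5 of that paper.

\subsection*{Notation and conventions}

Log structures are fs and Zariski, fiber products are taken among fs log schemes, and the sheaves $\cM_X$ are written multiplicatively. For an fs monoid $P$, a morphism $X\to \A_P$ is a homomorphism $P\to \Gamma(X,\cM_X)$, and $p\mapsto x^p$ denotes the universal one.

\

\begin{tabular}{l|l}
$\Sch$ & separated noetherian schemes of finite dimension
\\
$\lSch$ & fs log schemes $X$ whose underlying scheme $\ul{X}$ is in $\Sch$
\\
$B$ & a fixed object of $\Sch$
\\
$\Sm/X$, $\lSm/X$ & smooth, resp.\ log smooth, objects of finite type over $X$
\\
$\hom$ & the mapping spectrum in a stable $\infty$-category
\end{tabular}

\

The subcategory \emph{generated} by a family of motives is the smallest full stable subcategory that contains the family and is closed under colimits and Tate twists. It is closed under retracts.

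\section{Log motivic \texorpdfstring{$\infty$}{infinity}-categories}

Let $\sT$ be a compactly generated log motivic $\infty$-category \cite[Definition 2.1.1]{logshriek}. Thus $\sT$ is a dividing Nisnevich sheaf of stable presentably symmetric monoidal $\infty$-categories on $\lSch/B$, subject to a list of axioms. We state those that we use.

A morphism $h\colon V\to X$ is \emph{vertical} at $y\in V$ if the image of $\ol{\cM}_{X,h(y)}$ lies in no proper face of $\ol{\cM}_{V,y}$. These points form an open subscheme, the \emph{vertical locus}. A \emph{dividing cover} is a surjective proper log \'etale monomorphism, for example a log blow-up.

\begin{itemize}
\item (Sm) If $h\colon V\to X$ is log smooth, then $h^*$ has a left adjoint $h_\sharp$ satisfying base change and the projection formula. We write $M_X(V):=h_\sharp\unit$.
\item (Gen) The Tate twist is invertible, and the objects $M_X(V)$ with $V\in\lSm/X$ are compact and generate $\sT(X)$.
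\item (Loc) A strict closed immersion $i$ with open complement $j$ gives a cofiber sequence $j_\sharp j^*\to \id\to i_*i^*$.
\item (Inv) For $V\in \lSm/X$, the functor $M_X$ inverts the projection $V\times\A^1\to V$, every dividing cover of $V$, and the inclusion of the vertical locus of $V$.
\item (Bd) Suppose that $X$ has a chart $\N$. Let $j$ be the inclusion of the open subscheme where the log structure is trivial, and let $\rho\colon X\to \ul{X}$ be the canonical morphism. Then $\ul{j}_\sharp\ul{j}^*\simeq \rho_*j_\sharp j^*\rho^*$.
\end{itemize}
Here (Bd) is the last condition of \cite[Definition 2.1.1]{logshriek}. It is stated there as a cartesian square, and we have taken the fibers of the rows using (Loc).

By adjunction, (Sm) implies that log smooth pullback commutes with direct images in cartesian squares. The sheaf property gives the Mayer--Vietoris cofiber sequence
\[
M_X(U\cap U')\to M_X(U)\oplus M_X(U')\to M_X(U\cup U')
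\]
for open subschemes $U$ and $U'$ of an object of $\lSm/X$.

\begin{lem}
\label{constant}
Let $X\in \Sch/B$ and $\cE\in \sT(X)$. Write $q\colon \A_{\N,X}\to X$ for the projection and $j\colon \G_{m,X}\to \A_{\N,X}$ for the inclusion. Then the unit $q^*\cE\to j_*j^*q^*\cE$ is invertible, and $\hom(\unit,j_\sharp j^*q^*\cE)=0$.
\end{lem}
\begin{proof}
Let $V\in \lSm/\A_{\N,X}$, and let $V'\subset V$ be the preimage of $\G_{m,X}$. The vertical locus of $V$ over $X$ is the locus where the log structure is trivial, so it lies in $V'$. Hence $M_X(V')\to M_X(V)$ is invertible by (Inv). The first claim follows by adjunction and (Gen).

By (Bd), we have $\hom(\unit,j_\sharp j^*q^*\cE)\simeq \hom(\unit,\ul{j}_\sharp \ul{j}^*\ul{q}^*\cE)$. By (Loc), this is the fiber of the map $\hom(M_X(\A^1_X),\cE)\to \hom(\unit,\cE)$ given by the zero section. That map is invertible by (Inv).
\end{proof}

\section{Quasi-unipotent motives extend over the log affine line}

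From now on, $S$ is an object of $\Sch/B$. We abbreviate $L:=\A_{\N,S}$ and $S^\dagger:=\pt_{\N,S}$, and we keep the notation $t$, $i$, and $j$ of the introduction. In this section we construct a subcategory of $\sT(L)$ on which both $i^*$ and $j^*$ are fully faithful.

\begin{df}
\label{models}
A \emph{smooth pair} $(X,f)$ is a scheme $X\in\Sm/S$ with a unit $f$ such that $f\colon X\to \G_{m,S}$ is smooth. The basic example is $(\G_{m,S},u)$, where $u$ is the coordinate.

Given a smooth pair, a sharp fs monoid $P$, and a nonzero $\theta\in P$, let $\ol{Q}_{P,\theta}(X,f)$ be $X\times \A_P$, mapped to $L$ by the equation
\[
x^\theta=ft.
\]
This morphism is the composite of the strict smooth morphism $X\times \A_P\to \A_{\Z\oplus P,S}$ and the morphism induced by $\N\to \Z\oplus P$, $1\mapsto (-1,\theta)$. The latter homomorphism is injective on groups with torsion free cokernel $P^\gp$. So $\ol{Q}_{P,\theta}(X,f)$ is log smooth over $L$ by Kato's criterion \cite[Proposition 3.4]{Kat}.

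For $P=\N$ and $\theta=r$, we write $\ol{Q}_r(X,f)$ and denote the coordinate of $\A_\N$ by $v$, so that $v^r=ft$. Its restriction to $\G_{m,S}$ is $Q_r(X,f)$. Let
\[
\cC\subset \sT(L),
\quad
\QUT(S)\subset \sT(\G_{m,S})
\]
be the subcategories generated by the motives of the $\ol{Q}_r(X,f)$ and of the $Q_r(X,f)$ respectively, for all $r\geq 1$ and all smooth pairs.
\end{df}

In \cite[\S 6]{Par} and \cite[1.3.25]{Ayo}, the base is a $\Q$-scheme and $f$ is an arbitrary unit. The two definitions agree.

\begin{prop}
\label{same}
If $S$ is a $\Q$-scheme, then $\QUT(S)$ contains the motive of $Q_r(X,f)$ for every $X\in \Sm/S$, every unit $f$ on $X$, and every $r\geq 1$.
\end{prop}
\begin{proof}
Let $z$ be the coordinate of $\G_m$. The endomorphism $z\mapsto fz^r$ of the $X$-scheme $X\times \G_m$ is \'etale, so $(X\times \G_m,fz^r)$ is a smooth pair. The coordinate $v/z$ identifies $Q_r(X\times \G_m,fz^r)$ with $Q_r(X,f)\times \G_m$, of which $Q_r(X,f)$ is a retract.
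\end{proof}

\begin{lem}
\label{retract}
For $s\geq 1$, put $L_s:=\ol{Q}_s(\G_{m,S},u)$. Then $\unit$ is a retract of $M_L(L_s)$.
\end{lem}
\begin{proof}
Consider the monoid
\[
R:=\{(a,b)\in \Z^2: 0\leq b\leq sa\},
\]
and map $\A_{R,S}$ to $L$ by $t=x^{(1,0)}$. This morphism is log smooth by Kato's criterion, and the homomorphism $R\to\N$, $(a,b)\mapsto a$, defines a section of it. So $\unit$ is a retract of $M_L(\A_{R,S})$. By (Inv), it remains to identify the vertical locus with $L_s$.

The elements of $R$ that are invertible at a given point form one of the four faces $0$, $\N(1,0)$, $\N(1,s)$, and $R$. The point is vertical exactly when no proper face contains both this face and $(1,0)$. This happens in the last two cases. Hence the vertical locus is obtained by inverting $x^{(1,s)}$, and its monoid is
\[
R+\Z(1,s)=\Z(1,s)\oplus \N(0,-1).
\]
The coordinates $u:=x^{(-1,-s)}$ and $v:=x^{(0,-1)}$ satisfy $v^s=ut$, as required.
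\end{proof}

\begin{lem}
\label{product}
Let $(X,f)$ and $(Y,g)$ be smooth pairs, and suppose that $s$ divides $r$. Then there are $Z\in \Sm/X$ and an isomorphism over $\ol{Q}_r(X,f)$
\[
\ol{Q}_r(X,f)\times_L \ol{Q}_s(Y,g)\simeq \ol{Q}_r(Z,f).
\]
\end{lem}
\begin{proof}
A point of the left side with values in an fs log scheme $V$ consists of a morphism $V\to X\times_S Y$ and sections $v,w$ of $\cM_V$ with $v^r/f=w^s/g$. The section $z:=w/v^{r/s}$ of $\cM_V^\gp$ satisfies $z^s=g/f$. Since $\cM_V$ is saturated, it contains $z$ and $z^{-1}$, so $z$ is a unit. Replacing $w$ by $z$ identifies the fiber product with $Z\times \A_\N$, where
\[
Z:=\{g=fz^s\}\subset X\times_S Y\times \G_m.
\]
The projection $Z\to X\times \G_m$ is a base change of $g$, so $Z$ is smooth over $X$.
\end{proof}

\begin{lem}
\label{divisible}
For every $s\geq 1$, the motives $M_L(\ol{Q}_r(X,f))$ with $s\mid r$ generate $\cC$.
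\end{lem}
\begin{proof}
For any $r$, Lemma \ref{retract} shows that $M_L(\ol{Q}_r(X,f))$ is a retract of the motive of $L_{rs}\times_L \ol{Q}_r(X,f)$. By Lemma \ref{product}, this product has the form $\ol{Q}_{rs}(Z,u)$.
\end{proof}

\begin{prop}
\label{faithful}
The functors $j^*$ and $i^*$ are fully faithful on $\cC$.
\end{prop}
\begin{proof}
By adjunction and (Loc), it is enough to prove the following for $\cG\in \cC$:
\begin{enumerate}
\item[(a)] the cofiber $\cK$ of $\cG\to j_*j^*\cG$ vanishes;
\item[(b)] $\hom(\cF,j_\sharp j^*\cG)=0$ for all $\cF\in \cC$.
\end{enumerate}
The functor $j_*$ preserves colimits, since $j^*$ sends the compact generators to compact objects. Condition (b) can be tested on compact $\cF$. So both conditions are stable under colimits, shifts, and twists in $\cG$, and we may take $\cG=M_L(\ol{Q}_s(Y,g))$.

Let $h\colon \ol{Q}_r(X,f)=\A_{\N,X}\to L$ be the structure morphism, where $s\mid r$. Lemma \ref{product} gives $h^*\cG\simeq q^*M_X(Z)$, with $q\colon \A_{\N,X}\to X$ the projection. The preimage of $\G_{m,S}$ under $h$ is $\G_{m,X}$, and $h^*$ commutes with $j_*j^*$ and $j_\sharp j^*$ by (Sm). Thus Lemma \ref{constant} yields
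\[
h^*\cK=0,
\qquad
\hom(h_\sharp\unit,j_\sharp j^*\cG(d))=0
\quad (d\in \Z).
\]
The second equality and Lemma \ref{divisible} prove (b). For (a), take $h\colon L_s\to L$. By Lemma \ref{retract}, $\cK$ is a retract of $M_L(L_s)\otimes \cK\simeq h_\sharp h^*\cK=0$.
\end{proof}

\section{Motives over the log point are generated in rank one}

In this section we show that $i^*\cC$ generates $\sT(S^\dagger)$. We write $M$ for $M_{S^\dagger}$.

The \emph{rank} of an fs monoid $P$ is that of $P^\gp$. A log scheme $V$ \emph{has rank $<n$} if every stalk of $\ol{\cM}_V$ does. Let $\cD_{<n}\subset \sT(S^\dagger)$ be generated by the motives of the $V\in \lSm/S^\dagger$ of rank $<n$. Since $t$ is nowhere a unit on a log scheme over $S^\dagger$, we have $\cD_{<1}=0$.

In the situation of Definition \ref{models}, put
\[
W_{P,\theta}(X,f):=\ol{Q}_{P,\theta}(X,f)\times_L S^\dagger.
\]
This is the strict closed subscheme $x^\theta=0$ of $X\times \A_P$. Its \emph{center} is the strict closed subscheme $C$ defined by $x^p=0$ for all nonzero $p\in P$. We have $\ul{C}=X$, and the stalks of $\ol{\cM}$ along $C$ equal $P$. Away from $C$ they are quotients of $P$ by nonzero faces, so they have smaller rank.

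\begin{lem}
\label{drop}
If $P$ has rank $n\geq 2$, then $M(W_{P,\theta}(X,f))\in \cD_{<n}$.
\end{lem}
\begin{proof}
Since $n\geq 2$, there is a nonzero homomorphism $e\colon P^\gp\to \Z$ with $e(\theta)=0$. After changing its sign if necessary, we have $e(p_0)>0$ for some $p_0\in P$. By Gordan's lemma,
\[
P':=\{p\in P:e(p)\geq 0\}
\]
is a sharp fs monoid, and it contains $\theta$. Let $p_1,\ldots,p_m$ generate $P$. Replacing $p_0$ by a multiple, we may assume that $p_0+p_k\in P'$ for all $k$. In particular, $P'^\gp=P^\gp$. Put $W:=W_{P,\theta}(X,f)$ and $W':=W_{P',\theta}(X,f)$.

The element $\theta$ lies in the proper face $P'\cap \ker(e)$ of $P'$. So the vertical locus of $W'$ misses the center and has rank $<n$. By (Inv), we get $M(W')\in \cD_{<n}$.

Let $\widetilde{W}\to W'$ be the log blow-up \cite[\S III.2.6]{Ogu} along the ideal $(p_0,p_0+p_1,\ldots,p_0+p_m)$ of $P'$. By (Inv) again, $M(\widetilde{W})\in \cD_{<n}$. The open subscheme of $\widetilde{W}$ where $p_0$ generates this ideal is obtained by adjoining $p_1,\ldots,p_m$ to $P'$, so it is $W$. The center $C$ of $W$ is closed in $\widetilde{W}$, because $\ul{C}$ is a section of the separated morphism $\ul{\widetilde{W}}\to X$. We therefore have a Mayer--Vietoris sequence
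\[
M(W-C)\to M(W)\oplus M(\widetilde{W}-C)\to M(\widetilde{W}).
\]
Its outer terms lie in $\cD_{<n}$, hence so does the summand $M(W)$ of its middle term.
\end{proof}

\begin{lem}
\label{torus}
Let $V\in \lSm/S^\dagger$ have a chart $c\colon P\to \Gamma(V,\cM_V)$ with $P$ sharp and fs. Suppose that $c(\theta)=ft$ for a nonzero $\theta\in P$ and a unit $f$ on $V$. Let $T:=\Spec \Z[P^\gp]$, with characters $\tau^p$. Then the formulas
\[
x^p\mapsto \tau^p c(p),
\quad
u\mapsto \tau^\theta f
\]
define a strict smooth morphism $V\times T\to W:=W_{P,\theta}(\G_{m,S},u)$ over $S^\dagger$.
\end{lem}
\begin{proof}
The formulas respect the equation $x^\theta=ut$, so they define a morphism over $S^\dagger$. It is of finite type, and it is strict because $p\mapsto \tau^pc(p)$ is a chart of $V\times T$. A strict log smooth morphism is smooth \cite[Proposition 3.8]{Kat}, so we only have to check the infinitesimal lifting property.

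Let $Y_0\to Y$ be a strict square zero thickening, with compatible morphisms $Y\to W$ and $(a_0,\tau_0)\colon Y_0\to V\times T$. Since $V$ is log smooth, $a_0$ extends locally on $Y$ to a morphism $a\colon Y\to V$ over $S^\dagger$. For $p\in P$, the sections $x^p$ and $a^*c(p)$ of $\cM_Y$ have the same image in $\ol{\cM}_Y=\ol{\cM}_{Y_0}$. As $\cM_Y$ is integral, there is a unique unit $\tau^p$ on $Y$ with $x^p=\tau^pa^*c(p)$. By uniqueness, these units define a morphism $\tau\colon Y\to T$ extending $\tau_0$. Finally,
\[
ut=x^\theta=\tau^\theta a^*(f)\,t
\]
in $\cM_Y$, and cancelling $t$ gives $u=\tau^\theta a^*(f)$. Thus $(a,\tau)$ is the required lift.
\end{proof}

\begin{prop}
\label{generation}
The motives $M(W_{\N,r}(X,f))$, for $r\geq 1$ and smooth pairs $(X,f)$, generate $\sT(S^\dagger)$.
\end{prop}
\begin{proof}
Let $\cD$ be the subcategory that they generate. Every object of $\lSm/S^\dagger$ has bounded rank. So by (Gen) and induction on $n\geq 1$, it is enough to assume $\cD_{<n}\subset \cD$ and to prove $M(V)\in \cD$ for $V\in \lSm/S^\dagger$ of rank $<n+1$.

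Every point $y\in V$ has an open neighborhood with a chart $c$ by $P:=\ol{\cM}_{V,y}$ that splits $\cM_{V,y}\to \ol{\cM}_{V,y}$ \cite[Proposition II.2.3.7]{Ogu}. The class $\theta\in P$ of $t$ is nonzero, and $c(\theta)/t$ is a unit near $y$. Hence $V$ has a finite open cover on whose members the hypotheses of Lemma \ref{torus} hold with $P$ of rank $\leq n$. These hypotheses pass to open subschemes. By Mayer--Vietoris, we may therefore assume that they hold on $V$. We may also assume that $P$ has rank exactly $n$, since otherwise $M(V)\in \cD_{<n}$.

Consider the strict smooth morphism $U:=V\times T\to W$ of Lemma \ref{torus}, and let $\iota\colon C\to W$ be the center. The underlying scheme $X$ of $U\times_W C$ is smooth over $\ul{C}=\G_{m,S}$, so $(X,u)$ is a smooth pair. Put
\[
U':=W_{P,\theta}(X,u)=W\times_{u,\G_{m,S}}X.
\]
We have $M(U')\in \cD$, by definition if $n=1$ and by Lemma \ref{drop} if $n\geq 2$.

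Both $U$ and $U'$ are strict and smooth over $W$, and both restrict to $C\times_{\ul{C}}X$ over $C$. Apply (Loc) to $M_W(U)$ and $M_W(U')$, and then apply $w_\sharp$, where $w\colon W\to S^\dagger$ is the structure morphism. We find that the two morphisms
\[
M(U|_{W-C})\to M(U),
\quad
M(U'|_{W-C})\to M(U')
\]
have the same cofiber $w_\sharp \iota_*M_C(C\times_{\ul{C}}X)$. Their sources lie in $\cD_{<n}\subset\cD$. Hence $M(U')\in \cD$ implies $M(U)\in \cD$. The unit section of $T$ makes $M(V)$ a retract of $M(U)$, so $M(V)\in\cD$.
\end{proof}

\section{Motives over the log point are quasi-unipotent}

We now combine the two previous sections.

\begin{thm}
\label{main}
For every $S\in \Sch/B$, the functors
\[
\QUT(S)\xleftarrow{\ j^*\ }\cC\xrightarrow{\ i^*\ }\sT(\pt_{\N,S})
\]
are equivalences, and the first has inverse $j_*$. In particular, $\Psi^{\log}=i^*j_*$ is an equivalence from $\QUT(S)$ to $\sT(\pt_{\N,S})$.
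\end{thm}
\begin{proof}
Both functors are fully faithful by Proposition \ref{faithful}, and they commute with colimits and twists. So the essential image of each is the subcategory generated by the images of the $M_L(\ol{Q}_r(X,f))$. For $j^*$ this is $\QUT(S)$ by definition, and for $i^*$ it is $\sT(\pt_{\N,S})$ by Proposition \ref{generation}. Statement (a) in the proof of Proposition \ref{faithful} identifies the inverse of $j^*$.
\end{proof}

When $S$ is a $\Q$-scheme, Proposition \ref{same} shows that this is exactly the equivalence of \cite[Theorem 6.10]{Par}.

\begin{cor}
\label{rigid}
For a field $k$ of characteristic $0$ and a commutative ring $\Lambda$, we have
\[
\SH(\pt_{\N,k})\simeq \RigSH(k(\!(t)\!)),
\quad
\DA(\pt_{\N,k},\Lambda)\simeq \RigDA(k(\!(t)\!),\Lambda).
\]
\end{cor}
\begin{proof}
Both $\SH$ and $\DA(-,\Lambda)$ are compactly generated log motivic $\infty$-categories \cite[Theorem 2.1.2 and its proof]{logshriek}, and on schemes they are the usual categories \cite[\S 2.5]{logA1}. Ayoub's theorem \cite[Scholie 1.3.26]{Ayo} states that the composite
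\[
\mathrm{QUSH}(k)\subset \SH(\G_{m,k})\to \SH(k(\!(t)\!))\to \RigSH(k(\!(t)\!))
\]
of pullback and analytification is an equivalence, and likewise for $\DA(-,\Lambda)$. Now apply Proposition \ref{same} and Theorem \ref{main}.
\end{proof}

The category $\cC$ also gives a quick construction of the functor of \cite[Theorems 1.3 and 4.5]{Par}. Let $\pi\colon S^\dagger\to S$ be the projection. For $m\geq 1$, let $w_m$ denote the endomorphism $t\mapsto t^m$ of $L$ and of $S^\dagger$.

\begin{cor}
\label{origin}
The equivalences of Theorem \ref{main} are symmetric monoidal. There is a symmetric monoidal functor $o^*\colon \sT(S^\dagger)\to \sT(S)$ that preserves colimits and satisfies $o^*\pi^*\simeq \id$ and $o^*w_m^*\simeq o^*$ for all $m\geq 1$.
\end{cor}
\begin{proof}
By Lemmas \ref{product} and \ref{divisible}, $\cC$ is closed under tensor products. For $X\in \Sm/S$, the log scheme $\A_{\N,X}$ is a retract over $L$ of $\ol{Q}_1(\G_{m,X},u)\simeq \A_{\N,X}\times \G_m$. Such $X$ generate $\sT(S)$ by (Gen) and (Inv), so $\cC$ contains all pullbacks from $\sT(S)$, including $\unit$. This proves the first claim.

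Suppose that $m$ divides $r$. On the pullback of $\ol{Q}_r(X,f)$ along $w_m$ we have $v^r=ft^m$, so $z:=v^{r/m}/t$ is a unit with $z^m=f$, as in Lemma \ref{product}. This pullback is therefore $\ol{Q}_{r/m}(X',z)$, where $z\colon X'\to \G_{m,S}$ is the base change of $f$ along the $m$th power map. By Lemma \ref{divisible}, $w_m^*$ preserves $\cC$.

Let $\sigma\colon S\to L$ be the section $t=1$, and put $o^*:=\sigma^*\circ(i^*|_{\cC})^{-1}$. The first identity holds because $\sigma$ is a section of $L\to S$. The second holds because $w_mi=iw_m$ and $w_m\sigma=\sigma$.
\end{proof}

\begin{rmk}
Characteristic $0$ enters only through Proposition \ref{same} and Ayoub's theorem. We make no claim about rigid analytic motives in positive residue characteristic.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{Ayo}
J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. (N.S.), 140--141 (2015).

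\bibitem{Kat}
K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, pp.~191--224.

\bibitem{Ogu}
A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Stud. Adv. Math., vol.~178, Cambridge Univ. Press, 2018.

\bibitem{Ols}
M.~C. Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. (4), 36 (2003), pp.~747--791.

\bibitem{logA1}
D.~Park, \emph{$\A^1$-homotopy theory of log schemes}, arXiv:2205.14750.

\bibitem{logGysin}
D.~Park, \emph{Log motivic Gysin isomorphisms}, arXiv:2303.12498.

\bibitem{logshriek}
D.~Park, \emph{Log motivic exceptional direct image functors}, arXiv:2403.06692.

\bibitem{logsix}
D.~Park, \emph{Motivic six-functor formalism for log schemes}, arXiv:2403.07645.

\bibitem{Par}
D.~Park, \emph{Log motivic nearby cycles}, arXiv:2405.14083.

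\end{thebibliography}

\end{document}
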